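\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\EnumIso}{\textsc{EnumIso}}
\newcommand{\eps}{\varepsilon}

\title{Listing $H$-free graphs up to isomorphism with polynomial delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the generation, up to isomorphism, of the $n$-vertex graphs which
avoid given induced subgraphs. We prove that for every graph $H$, the $H$-free
graphs can be listed with delay $O(n^2)$ and polynomial space. The same holds
for every class with finitely many forbidden induced subgraphs and
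$2^{\Omega(n^2)}$ members, although isomorphism is GI-complete on each such
class. For this, we split the class into a negligible part and few subcubes,
in which almost all canonical graphs are found by solving degree constraints.
The method also lists the perfect graphs and the chordal graphs with polynomial
delay and space. For arbitrary hereditary classes, we show that membership
queries alone cannot give a polynomial delay.
\end{abstract}

\section{Introduction}

A basic task in enumeration is to produce the catalogue of a class of graphs,
that is one graph of each isomorphism type on $n$ vertices. The catalogue is
usually of exponential size, and an algorithm is considered efficient when its
\emph{delay}, the time it spends between two outputs, is polynomial in
$n$~\cite{JYP}. The methods used in practice, orderly generation~\cite{Read}
and canonical augmentation~\cite{McKay}, have no such guarantee in general.
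They call canonicity tests which are not known to be polynomial, and they may
reject many candidates for each graph they keep.

Goldberg~\cite{Gold92} showed that the class of all graphs can nevertheless be
listed with polynomial delay and polynomial space. She also listed the labelled
models of first-order sentences which hold almost surely~\cite{Gold93}. Both
results use the fact that a uniformly random graph is an easy solution. This
fails as soon as one induced subgraph is forbidden. For proper subclasses, the
most general result is due to Ramon and Nijssen~\cite{RN}. It gives a
polynomial delay for the efficiently recognizable classes which are closed
under taking subgraphs, and for other classes in which each graph has few
candidate successors. Their algorithm stores the graphs it has found, and thus
uses exponential space. There are also algorithms for classes with an easy
isomorphism test, such as cographs~\cite{JPD}, interval graphs and permutation
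graphs~\cite{YSKU}.

These results leave open the case of \emph{hereditary} classes, which are only
closed under taking induced subgraphs. Deleting an edge may then leave the
class, while adding a vertex offers exponentially many candidates. To our
knowledge, no polynomial delay algorithm was known for the claw-free graphs,
the $P_5$-free graphs or the perfect graphs, and none in polynomial space for
the triangle-free graphs.

In this article we settle the problem for all classes defined by one forbidden
induced subgraph. More generally, we settle it for all classes with finitely
many forbidden induced subgraphs and $2^{\Omega(n^2)}$ members on $n$ vertices.
The algorithm is deterministic, uses polynomial space, and its delay is
$O(n^2)$, the size of one adjacency matrix. Each of these large classes
contains all bipartite, all co-bipartite or all split graphs, so isomorphism
is GI-complete on it~\cite{BC}. We only ever test isomorphism by exhaustive
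search, and we prove that this is needed very rarely. The result is of a
theoretical nature, since the constant in the delay comes from the regularity
lemma.

\subsection{Our results}

Sec.~\ref{sec:prelim} introduces the problem and two enumeration tools.
Sec.~\ref{sec:finite} proves the main theorem in four steps:
\begin{enumerate}
\item up to a negligible set, the class is a disjoint union of few cubes, in
which edges can be chosen freely (Subsection~\ref{sec:cubes});
\item in a cube, almost all canonical graphs are listed by prescribing degrees
(Subsection~\ref{sec:generic});
\item the other graphs are rare enough for slow methods
(Subsection~\ref{sec:other});
\item the slow computations are hidden between the fast outputs
(Subsection~\ref{sec:main}).
\end{enumerate}
In Sec.~\ref{sec:infinite} we allow infinitely many forbidden subgraphs. We
obtain polynomial delay and space for perfect graphs and chordal graphs, and an
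exponential lower bound for algorithms based on membership queries.

\section{Preliminary}\label{sec:prelim}

\subsection{Basic notations}

Unless stated otherwise, graphs have vertex set $[n]=\{1,\dots,n\}$. We let
$N=\binom n2$ and see a graph as a boolean vector indexed by the $N$
\emph{pairs} of vertices. The neighbourhood of $v$ is $\Gamma(v)$. A
\emph{cube} $Q$ is the set of graphs obtained by giving a value to some pairs,
said to be \emph{fixed}, and letting the other pairs be \emph{free}. Its
dimension $\dim Q$ is the number of free pairs. Logarithms are in base $2$. We
write $b$ for the binary entropy function, so that
$\sum_{i\le xN}\binom Ni\le 2^{b(x)N}$ for $x\le 1/2$.

\subsection{Complexity}

We work on a RAM. The outputs of an algorithm cut its run into intervals of
lengths $t_0,\dots,t_s$, including the one before the first output and the one
after the last. The \emph{delay} is $\max_i t_i$. We call
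$\sum_i\lfloor t_i/d\rfloor$ the \emph{$d$-excess} of the run. It is at most
the total time divided by $d$. The next lemma is a form of Goldberg's
interleaving method~\cite{Gold92}.

\begin{lemma}\label{lem:inter}
Assume that $A$ lists at least $T$ objects with delay $d$, and that $B$ lists
other objects with $d$-excess at most $T$. Then the union can be listed with
delay $O(d)$, in the sum of the spaces used by $A$ and $B$.
\end{lemma}
\begin{proof}
Run $B$. Whenever it has made $d$ consecutive steps without an output, suspend
it, run $A$ until its next output and reset the count. This happens at most
$T$ times, so $A$ is not exhausted. When $B$ halts, finish the run of $A$.
\qed\end{proof}

Our second tool is the \emph{backtrack search}, see~\cite{RT}
and~\cite[Prop.~1]{MS}. If one can decide in polynomial time whether a given
cube meets a set of graphs, then this set is listed with polynomial delay and
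space: fix the pairs one at a time, and only enter the cubes which meet the
set. We apply it to degree constraints. A \emph{colouring} is any map
$c:[n]\to\{0,\dots,q-1\}$ with $q\le n$.

\begin{lemma}\label{lem:factor}
Given a cube $Q$, a colouring $c$ and integers $a(v,j)$, the graphs of $Q$ such
that $|\Gamma(v)\cap c^{-1}(j)|=a(v,j)$ for all $v,j$ can be listed with
polynomial delay and space. If no free pair of $Q$ is monochromatic, the delay
is $O(n^2)$ after a polynomial precomputation.
\end{lemma}
\begin{proof}
Let $A$ be the graph whose vertices are the couples $(v,j)$, with an edge
between $(u,c(v))$ and $(v,c(u))$ for each free pair $uv$. Let $f(v,j)$ be
$a(v,j)$ minus the number of fixed edges from $v$ to colour $j$. The solutions
correspond to the \emph{$f$-factors} of $A$, the edge sets in which each vertex
$x$ has degree $f(x)$. One can find an $f$-factor, or see that none exists, in
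polynomial time~\cite{Tutte,Edmonds}. This applies to every subcube of $Q$, so
the backtrack search gives the first claim.

Assume that no free pair is monochromatic. Each edge of $A$ joins a vertex
$(v,j)$ with $c(v)<j$ to one with $c(v)>j$. Thus $A$ is bipartite, of size
$O(n^2)$, and we proceed as in~\cite{FM}. We output one $f$-factor $M$ and call
$\mathrm{Visit}(M,E(A))$, where $\mathrm{Visit}(M,E)$ lists the $f$-factors
other than $M$ which agree with $M$ outside $E$. Orient the edges of $E\cap M$
from the first side to the second, and those of $E\setminus M$ backwards. Such
a factor exists if and only if there is a directed cycle $Z$. If there is none,
the call returns. Otherwise it picks $e\in Z$, outputs $M'=M\triangle Z$, and
calls $\mathrm{Visit}(M,E-e)$ and $\mathrm{Visit}(M',E-e)$. Each call costs
$O(n^2)$ and the depth is at most $N$.

Following~\cite{Uno}, we output $M'$ at the start of the call when its depth
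is even, and at the end otherwise. Consider the sequence of starts and ends of
the calls which find a cycle. Among any two consecutive events, one produces an
output, hence the delay is $O(n^2)$.
\qed\end{proof}

\subsection{Hereditary classes}

A \emph{class} is a set of graphs closed under isomorphism, and $\cC_n$ is the
set of graphs of $\cC$ on $[n]$. We denote by $\Forb(\cF)$ the class of graphs
with no induced subgraph in $\cF$. It is \emph{finitely defined} when $\cF$ is
finite, and the graphs of $\Forb(H)$ are called \emph{$H$-free}. For a fixed
class $\cC$, we consider the following problem.

\medskip
\noindent\textbf{$\EnumIso_\cC$}\\
\textbf{Input}: an integer $n$ in unary\\
\textbf{Output}: exactly one graph of each isomorphism type of $\cC_n$
\medskip

A hereditary class is \emph{dense} if it contains all bipartite graphs, all
co-bipartite graphs or all split graphs. That is, it contains all graphs whose
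vertices can be divided into two sides of prescribed kinds, clique or
independent set. Alekseev~\cite{Alek} and Bollob\'as and Thomason~\cite{BT}
proved that for every infinite hereditary class the \emph{entropy}
\[ h=\lim_{n\to\infty}\frac{\log|\cC_n|}{N} \]
exists and is rational. It is at least $1/2$ for dense classes and $0$ for the
others. Hence dense means that $|\cC_n|=2^{\Omega(n^2)}$.

\section{Finitely Defined Classes}\label{sec:finite}

This section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
If $\cC$ is finitely defined and dense, then $\EnumIso_\cC$ can be solved
deterministically with delay $O(n^2)$ and polynomial space.
\end{theorem}

We fix such a class $\cC=\Forb(\cF)$, of entropy $h$. We assume that $n$ is
larger than a constant depending on $\cC$, the smaller inputs being answered
from a table. All procedures below are nested loops or recursions of polynomial
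depth over objects of polynomial size, so they use polynomial space.

There are at least $|\cC_n|/n!$ graphs to output, and this is our budget for
slow computations. A quantity is \emph{negligible} if it is at most
$2^{(h-\kappa)N}$ for some constant $\kappa>0$. A negligible quantity remains
negligible when multiplied by $2^{o(n^2)}$, in particular by $n!$, and it is
$o(|\cC_n|/n!)$.

\subsection{Decomposition into cubes}\label{sec:cubes}

We first remove the forbidden subgraphs from the problem.

\begin{proposition}\label{prop:dec}
Let $0<\eps\le 1/4$. The set $\cC_n$ is the disjoint union of a set $\cR$ and
of a family $\cQ$ of cubes such that:
\begin{enumerate}
\item $\cQ$ has at most $2^{\eps N}$ cubes, each of dimension at least
$(h-\eps)N$, and they can be listed in time $2^{\eps N}$;
\item the graphs of $\cR$ can be listed in negligible time.
\end{enumerate}
\end{proposition}

We start from cubes which cover $\cC_n$, but may overlap and contain graphs
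outside $\cC$. Such cubes are known as containers~\cite{BMS,ST}; they were used
for satisfiability by Zamir~\cite{Zamir}. The classical regularity argument,
as in~\cite{BT}, gives an explicit family.

\begin{lemma}\label{lem:cover}
For every $\eta>0$, one can produce in time $2^{\eta N}$ a list of cubes of
dimension at most $(h+\eta)N$ whose union contains $\cC_n$.
\end{lemma}
\begin{proof}
Choose $m\ge2$ with $\log|\cC_m|\le(h+\eta/4)\binom m2$, and $0<\rho<1/8$ with
$b(4\rho)<\eta/2$. By the embedding lemma~\cite[Lemma~3.2]{AFKS}, there is
$\tau>0$ with the following property. Let $U_1,\dots,U_m$ be disjoint and
pairwise $\tau$-regular vertex sets of a graph $G$. Let $J$ be a graph on $[m]$
such that the density between $U_i$ and $U_j$ is at least $\rho$ if $ij$ is an
edge, and at most $1-\rho$ otherwise. Then $G$ has an induced copy of $J$. We
may assume $\tau\le\rho$ and $\tau\binom m2\le\eta/4$. By the regularity
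lemma~\cite{Sz}, there is a constant $T$ such that every $G\in\cC_n$ has a
partition into $t$ parts whose sizes differ by at most one, with
$\max(m,1/\rho)\le t\le T$ and at most $\tau\binom t2$ pairs of parts which are
not $\tau$-regular.

Call a pair of parts \emph{mixed} if it is $\tau$-regular with density in
$[\rho,1-\rho]$, and let $\mu\binom t2$ be the number of mixed pairs. Among $m$
random parts, the expected number of mixed pairs is $\mu\binom m2$, and there
is an irregular pair with probability at most $\eta/4$. Hence, if
$\mu>\eta/4$, some $m$ parts are pairwise regular and have at least
$(\mu-\eta/4)\binom m2$ mixed pairs. Each choice of edges on these mixed pairs
gives a different graph $J\in\cC_m$. Therefore $\mu\le h+\eta/2$.

Consider the cube in which the pairs of vertices lying between mixed parts are
free, and the others have their value in $G$. It contains $G$ and has dimension
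at most $(h+\eta)N$. Give the label $0$ to the inside of the parts and to the
irregular pairs of parts, and the majority value to the regular pairs which are
not mixed. At most $(1/t+\tau+\rho+o(1))N\le4\rho N$ fixed pairs differ from
their label.

The algorithm thus tries every partition into at most $T$ parts, every
labelling of the pairs of parts by $0$, $1$ or ``free'', and every set of at
most $4\rho N$ fixed pairs to flip. It keeps the cubes of dimension at most
$(h+\eta)N$. There are at most $T^n3^{T^2}2^{\eta N/2}$ choices.
\qed\end{proof}

To make the cubes disjoint, we query the pairs in such a way that each
unexpected answer eliminates many cubes. This is the idea of the halving
algorithm from online learning~\cite{Little}.

\begin{lemma}\label{lem:disjoint}
For every $0<\eta\le1$, the cubes of Lemma~\ref{lem:cover} can be chosen
pairwise disjoint.
\end{lemma}
\begin{proof}
Let $\theta=\eta/4$. Choose $0<\eta'<\theta/4$ with
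$b(2\eta'/\theta)+\eta'<\eta$, and let $\cK$ be the list given by
Lemma~\ref{lem:cover} for $\eta'$. We build a binary tree of cubes, whose root
is the set of all graphs. For a node $L$, let $\cK(L)$ be the list of the cubes
of $\cK$ which meet $L$.
\begin{itemize}
\item If $\cK(L)$ is empty, $L$ is discarded.
\item Otherwise, if some free pair of $L$ is fixed in at least a fraction
$\theta$ of $\cK(L)$, we split $L$ according to the value of the first such
pair. One of the two children loses at least a fraction $\theta/2$ of
$\cK(L)$. We mark this child as \emph{light}.
\item Otherwise, $L$ is output.
\end{itemize}
The output cubes are disjoint and cover $\cC_n$. If $L$ is output, each of its
free pairs is free in more than a fraction $1-\theta$ of $\cK(L)$. By double
counting, $(1-\theta)\dim L\le(h+\eta')N$, so $\dim L\le(h+\eta)N$.

A branch has at most $1+(2/\theta)\ln|\cK|\le1+2\eta'N/\theta$ light nodes. A
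node is determined by its depth, which is at most $N$, and by the positions of
the light nodes on its branch. The tree thus has at most
$2^{(b(2\eta'/\theta)+o(1))N}$ nodes. We traverse it depth first, and generate
$\cK$ again a polynomial number of times at each node. This takes time at most
$2^{\eta N}$.
\qed\end{proof}

It remains to remove the graphs outside $\cC$, and here we use that $\cF$ is
finite. We branch on disjoint clauses, as is done in approximate and threshold
counting~\cite{Trev,AW}.

\begin{proof}[of Prop.~\ref{prop:dec}]
Let $k\ge1$ bound the number of pairs of vertices in a graph of $\cF$. The set
$\cC_n$ is defined by a $k$-CNF formula of polynomial size, with one clause for
each way to place a graph of $\cF$ on $[n]$. Let
\[ s=\left\lceil\frac{\eps N}{8k^2}\right\rceil,\qquad
   \delta=\frac{\eps2^{-k}}{16k^2},\qquad \eta=\frac\delta4 , \]
so that $(1-2^{-k})^s\le2^{-2\delta N}$. We split each cube given by
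Lemma~\ref{lem:disjoint} as follows. Simplify the formula with the fixed pairs
of the current cube. If a clause is falsified, discard the cube. If no clause
is left, the cube is a \emph{full} leaf. Otherwise compute a maximal family of
clauses with pairwise disjoint sets of variables. If it has at least $s$
clauses, the cube is a \emph{thin} leaf. If not, branch on all the variables of
the family, of which there are fewer than $ks$, and repeat.

By maximality, each remaining clause loses a variable in each round, so there
are at most $k$ rounds. Overall we get at most
$2^{\eta N+k^2s}\le2^{\eps N/4}$ leaves, computed in time at most $2^{\eps N}$.
Let $\cQ$ be the family of full leaves of dimension at least $(h-\eps)N$, and
let $\cR$ be the rest of $\cC_n$.

The other full leaves contain at most $2^{(h-3\eps/4)N}$ graphs. In a thin leaf
$L$, at most $2^{-2\delta N}|L|$ graphs satisfy the $s$ disjoint clauses. We
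generate them directly, clause by clause, and keep those in $\cC$. Since the
leaves are disjoint, the thin leaves give at most
\[ 2^{\eta N}\,2^{(h+\eta)N}\,2^{-2\delta N}=2^{(h-3\delta/2)N} \]
candidates. Hence $\cR$ is listed in negligible time.
\qed\end{proof}

\subsection{Generic graphs}\label{sec:generic}

From now on we use the parameters
\[ \gamma=10^{-3},\quad \beta=10^{-6},\quad \xi=\beta/20,\quad \eps=\xi/4,
\quad q=\lceil n^{1/4}\rceil,\quad r=\lceil\beta n/4\rceil, \]
and $\cQ,\cR$ are given by Prop.~\ref{prop:dec} for this $\eps$. A vertex is
\emph{active} in a cube if it belongs to at least $n/8$ free pairs.

\begin{lemma}\label{lem:active}
In each cube $Q\in\cQ$, fewer than $\xi n$ vertices are not active.
\end{lemma}
\begin{proof}
Assume that $I$ is a set of $\lceil\xi n\rceil$ vertices which are not active.
Since $Q\subseteq\cC_n$ and $\cC$ is hereditary, at most $\log|\cC_{n-|I|}|$
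free pairs avoid $I$. At most $|I|n/8$ free pairs meet $I$. As $h\ge1/2$,
\[ \dim Q\le\bigl(h(1-\xi)^2+\xi/4+o(1)\bigr)N\le\bigl(h-\xi/2+o(1)\bigr)N, \]
which contradicts $\dim Q\ge(h-\eps)N$.
\qed\end{proof}

We identify the vertices by their degrees and those of their neighbours, as in
the canonical labelling of random graphs~\cite{BES,BK}. Let $c$ be a colouring
with $q$ colours. A vertex is \emph{crowded} if more than $n^{7/8}$ vertices
have its colour, and $c$ is \emph{balanced} if at most $\gamma n$ vertices are
crowded. In a graph $G$, the \emph{profile} of $v$ consists of $c(v)$ and of
the $q$ numbers $a(v,j)=|\Gamma(v)\cap c^{-1}(j)|$. A vertex is
\emph{ambiguous} if another vertex has the same profile.

Let $c_G(v)$ be the degree of $v$ modulo $q$. We say that $G$ is
\emph{generic} if $c_G$ is balanced and at most $\beta n$ vertices are
ambiguous for $c_G$. This property is invariant under isomorphism and is
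decidable in polynomial time.

\begin{lemma}\label{lem:rare}
At most $n^{-\gamma n/25}|\cC_n|$ graphs of $\cC_n$ are not generic.
\end{lemma}
\begin{proof}
Since $|\cR|$ is negligible, it is enough to prove that a uniformly random
graph $G$ of a cube $Q\in\cQ$ fails to be generic with probability at most
$2n^{-\gamma n/20}$.

Assume first that $c_G$ is not balanced. The crowded vertices use a set $J$ of
at most $n^{1/8}$ colours. By Lemma~\ref{lem:active}, there is a set $X$ of
$\lceil\gamma n/2\rceil$ active vertices with colours in $J$. We bound the
probability of this event for given $J$ and $X$. Expose all pairs except the
free pairs with exactly one end in $X$. Each $v\in X$ is in at least $n/10$
unexposed pairs, and the degrees in $X$ are now independent shifted binomial
variables. By unimodality, each of them has a given residue modulo $q$ with
probability at most $1/q+O(n^{-1/2})\le2/q$. Summing over $J$ and $X$, the
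probability that $c_G$ is not balanced is at most
\[ 2^q\,2^n\,(2n^{-1/8})^{\gamma n/2}\le n^{-\gamma n/20}. \]

Now fix any balanced colouring $c$, and assume that more than $\beta n$
vertices are ambiguous for $c$. They form at least $\beta n/3$ disjoint pairs
of vertices with equal profiles. By Lemma~\ref{lem:active}, we can choose $r$
such pairs $x_iy_i$ made of active vertices. Again, we fix these pairs. Let
$W$ be the set of vertices which are not crowded and are none of the $x_i,y_i$.
Expose all pairs except the free pairs between the $x_i$ and $W$. This
determines the profiles of the $y_i$.

Each $x_i$ is in at least $n/8-\gamma n-2r\ge n/10$ unexposed pairs. Their
other ends are not crowded, so they have at least $n^{1/8}/10$ different
colours. For each such colour $j$, the number $a(x_i,j)$ equals $a(y_i,j)$ with
probability at most $1/2$, and all these events are independent. Summing over
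$c$ and the pairs, the probability that some balanced colouring has more than
$\beta n$ ambiguous vertices is at most
\[ q^n\,n^{2r}\,2^{-rn^{1/8}/10}=2^{-\Omega(n^{9/8})}. \]
This covers the case where $c_G$ is balanced, and the lemma follows.
\qed\end{proof}

We do not try to compute canonical forms. We list instead a small part of the
canonical form first, and then all its completions. A \emph{sketch} is a triple
$(c,a,\varphi)$ where:
\begin{itemize}
\item $c$ is a balanced colouring;
\item the integers $0\le a(v,j)<n$ satisfy $\sum_ja(v,j)\equiv c(v)\pmod q$,
and the profiles they define have at most $\beta n$ ambiguous vertices;
\item $\varphi$ gives a value to each pair which is monochromatic or contains
an ambiguous vertex.
\end{itemize}
Each generic graph has a sketch, with $c=c_G$. Conversely, a graph which has
the counts $a$ with respect to $c$ and agrees with $\varphi$ is generic, and
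has this sketch. A permutation of the vertices acts on a generic graph and on
its sketch in the same way. We call a generic graph \emph{canonical} if its
sketch is the lexicographically least of its orbit.

\begin{lemma}\label{lem:canon}
Each generic graph is isomorphic to exactly one canonical graph.
\end{lemma}
\begin{proof}
Existence is clear. Two isomorphic canonical graphs have the same sketch. An
isomorphism between them preserves the profiles, hence it fixes every vertex
which is not ambiguous. The two graphs thus agree on the pairs of such
vertices. They agree on the other pairs because they have the same $\varphi$.
\qed\end{proof}

\begin{lemma}\label{lem:fast}
The canonical graphs of any given cube can be listed with $d$-excess at most
$2^{2\beta n^2}$, for some $d=O(n^2)$. This remains true if we only want those
whose degrees satisfy a condition decidable in polynomial time.
\end{lemma}
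\begin{proof}
There are at most $q^nn^{qn}=2^{o(n^2)}$ choices for $(c,a)$. A balanced
colouring has at most $(\gamma^2n^2+n^{15/8})/2$ monochromatic pairs, and at
most $\beta n^2$ pairs contain an ambiguous vertex. As $\gamma^2=\beta$, there
are at most $2^{(3\beta/2+o(1))n^2}$ sketches.

We go through all of them, and try the $n!$ permutations to keep those which
are least in their orbit. The degrees are read from $a$, so we can also test
the condition. For each remaining sketch which is compatible with the cube, we
fix the pairs given by $\varphi$. No free pair is then monochromatic, and
Lemma~\ref{lem:factor} lists the graphs with this sketch with delay $O(n^2)$.
The search for the sketches and the precomputations take a total time of at
most $2^{2\beta n^2}$, which bounds the excess.
\qed\end{proof}

\subsection{The other graphs}\label{sec:other}

Lemma~\ref{lem:rare} does not allow us to visit all labelled graphs which are
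not generic: we must still save most of a factor $n!$. We do it by sorting the
vertices. Let $\ell=\lceil\sqrt n\rceil$. A graph is \emph{sorted} if the
\emph{traces} $\Gamma(v)\cap[\ell]$, for $v=\ell+1,\dots,n$, are in
nondecreasing lexicographic order and take at least $(1-\beta)n$ distinct
values. It is \emph{sortable} if it is isomorphic to a sorted graph.

We first set aside a family of easy graphs, the \emph{reserve}. They will be
output while the algorithm looks for cubes and sketches.

\begin{lemma}\label{lem:reserve}
There is a set $\cZ\subseteq\cC_n$ of at least $2^{10\beta n^2}$ pairwise
non-isomorphic graphs, none of them generic or sortable, which can be listed
with delay $O(n^2)$ and recognized in polynomial time. If $\cC$ contains all
split graphs, it can be made of split graphs.
\end{lemma}
\begin{proof}
Divide $[n]$ into sides $L$ and $R$ of sizes $\lfloor n/2\rfloor$ and
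$\lceil n/2\rceil$. As $\cC$ is dense, we can make each side a clique or an
independent set, so that any choice of edges between them gives a graph of
$\cC$. Let $m=2\lfloor n/200\rfloor$, and pick $x_1,\dots,x_m\in L$ and
$y_1,\dots,y_m\in R$. Join $x_i$ to the first $\lfloor n/10\rfloor+i$ other
vertices of $R$, and $y_i$ to the first $\lfloor n/5\rfloor+i$ other vertices
of $L$. For all $i,j\le m/2$, put one of the two perfect matchings between
$\{x_{2i-1},x_{2i}\}$ and $\{y_{2j-1},y_{2j}\}$. We obtain
$2^{m^2/4}\ge2^{10\beta n^2}$ graphs, which are listed with a binary counter.

The degrees do not depend on the matchings. The numbers of neighbours on the
opposite side are distinct and lie in $[0.1n,0.12n]$ for the $x_i$, are
distinct and lie in $[0.2n,0.22n]$ for the $y_i$, and are at most $0.01n$ for
the other vertices. The own side of a vertex adds either $0$ or $n/2+O(1)$ to
its degree. So each $x_i$ and each $y_i$ has a degree that no other vertex has.
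An isomorphism between two of our graphs fixes these vertices, and the two
graphs are then equal.

Finally, at least $n/4$ vertices of $R$ have no neighbour in $L$. They have the
same profile. Under any relabelling, those outside $[\ell]$ also have the same
trace. Hence the graphs are neither generic nor sortable.
\qed\end{proof}

\begin{lemma}\label{lem:slow}
The isomorphism types of $\cC_n$ which are not generic and have no member in
$\cZ$ can be listed in total time $o(|\cC_n|/n!)$.
\end{lemma}
\begin{proof}
\emph{Sortable types.} To relabel a graph into a sorted one, we choose the
first $\ell$ vertices, and then an order in each group of vertices with the
same trace. The sizes $s_i$ of the groups satisfy $\sum(s_i-1)\le\beta n$, so
$\prod s_i!\le(\lfloor\beta n\rfloor+1)!$. Thus at most $w=n^{2\beta n}$
permutations make a given graph sorted, and they can be listed in time
$wn^{O(1)}$. Count the couples $(G,\pi)$ such that $G\in\cC_n$ is not generic
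and $\pi(G)$ is sorted. By Lemma~\ref{lem:rare}, the number of sorted graphs of
$\cC_n$ which are not generic is at most
\[ w\,n^{-\gamma n/25}\,|\cC_n|/n!. \]

Those in $\cR$ are found in negligible time. For the others, we try each cube
of $\cQ$, each sorted choice of the pairs meeting $[\ell]$, and each $(c,a)$
with $\sum_ja(v,j)\equiv c(v)\pmod q$ which violates the definition of a
generic graph. This makes at most $2^{\eps N+o(n^2)}$ cases, a negligible
number, and we apply Lemma~\ref{lem:factor} to each. Every graph is found once,
and we output it if it is the least of its sorted copies. Up to a negligible
term, the time is $w^2n^{-\gamma n/25+O(1)}|\cC_n|/n!$. It is $o(|\cC_n|/n!)$
because $4\beta<\gamma/25$.

\emph{Other types.} Say that $u$ and $v$ are \emph{close} if
$|\Gamma(u)\triangle\Gamma(v)|\le n^{3/4}$. If they are not close, a random set
of $\ell$ vertices misses $\Gamma(u)\triangle\Gamma(v)$ with probability at
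most $e^{-n^{1/4}}$. So there is a set $A$ of $\ell$ vertices which meets all
these symmetric differences. Take a maximal family of disjoint close pairs. If
it has fewer than $r$ pairs, then at least $n-\ell-2r\ge(1-\beta)n$ vertices
outside $A$ have distinct neighbourhoods in $A$, and the graph is sortable.
Therefore a graph which is not sortable has a copy which is \emph{paired},
meaning that $i$ is close to $r+i$ for all $i\le r$.

A paired graph of $\cC_n$ is determined by its restriction to
$[n]\setminus[r]$, by the pairs inside $[r]$, and by the $r$ sets
$(\Gamma(i)\triangle\Gamma(r+i))\setminus[r]$, each of size at most $n^{3/4}$.
We list the restrictions by adding one vertex at a time with all possible
neighbourhoods, in time
$n^{O(1)}2^n\sum_{j\le n-r}|\cC_j|\le2^{h\binom{n-r}2+o(n^2)}$. The logarithm
of the time needed to generate all candidates is thus at most
\[ h\binom{n-r}2+\frac{r^2}2+o(n^2)\le hN-\frac{rn}2+r^2+o(n^2)
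   \le hN-\frac{\beta n^2}{10}. \]
This time is negligible, so we can try all $n!$ permutations on each candidate.
We output it if it is in $\cC$, is neither generic nor sortable, has no copy in
$\cZ$, and is paired and least among its paired copies.
\qed\end{proof}

\subsection{The algorithm}\label{sec:main}

\begin{proof}[of Th.~\ref{thm:main}]
Consider the following three procedures.
\begin{itemize}
\item $A$ lists the reserve $\cZ$.
\item $B$ lists the cubes of $\cQ$ and applies Lemma~\ref{lem:fast} to each.
\item $C$ lists $\cR$ and outputs its canonical graphs, which it recognizes by
trying all permutations. It then applies Lemma~\ref{lem:slow}.
\end{itemize}
The sets $\cR$ and $Q\in\cQ$ partition $\cC_n$. By Lemma~\ref{lem:canon}, each
isomorphism type is thus output exactly once.

For some $d=O(n^2)$, the delay of $A$ is at most $d$ and the $d$-excess of $B$
is at most $2^{3\beta n^2}\le|\cZ|$. By Lemma~\ref{lem:inter}, we can merge $A$
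and $B$ into a procedure of delay $O(n^2)$. By Lemma~\ref{lem:rare}, there are
at least $|\cC_n|/(2\,n!)$ generic types in $\cC_n$, so this procedure has at
least
\[ \frac{|\cC_n|}{2\,n!}-|\cR|\ge\frac{|\cC_n|}{4\,n!} \]
outputs. The total time of $C$ is $o(|\cC_n|/n!)$, and a second application of
Lemma~\ref{lem:inter} concludes the proof.
\qed\end{proof}

With a single forbidden graph, the classes which are not dense are all
well understood.

\begin{corollary}
For every graph $H$, the $H$-free graphs on $n$ vertices can be listed up to
isomorphism with delay $O(n^2)$ and polynomial space.
\end{corollary}
\begin{proof}
If $\Forb(H)$ is not dense, then $H$ is bipartite, co-bipartite and split. It
has at most four vertices and no induced $K_3$, $3K_1$, $C_4$ or $2K_2$, so it
is an induced subgraph of $P_4$. The $P_4$-free graphs are the cographs. Their
cotrees are listed with delay $O(n)$ in~\cite{JPD}, each being computed from
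the previous one, and a cotree gives its graph in time $O(n^2)$. If $H$ is
$P_3$ or its complement, the types correspond to the partitions of the integer
$n$, which we list in lexicographic order. If $H$ has at most two vertices,
there is at most one type.
\qed\end{proof}

\section{Infinitely Many Forbidden Subgraphs}\label{sec:infinite}

We now ask what remains of Th.~\ref{thm:main} when $\cF$ is infinite.

\subsection{Perfect graphs and chordal graphs}

The method extends to classes which fill a large part of a finitely defined
class. A graph is \emph{unipolar} if removing some clique leaves a disjoint
union of cliques. Pr\"omel and Steger proved that a fraction $1-o(1)$ of the
labelled $C_4$-free graphs are split~\cite{PS91}, and that a fraction $1-o(1)$
of the labelled $C_5$-free graphs are unipolar or have a unipolar
complement~\cite{PS92}.

\begin{theorem}\label{thm:sandwich}
Let $\cD$ be a class recognizable in polynomial time. Assume that
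$\cS\subseteq\cD\subseteq\cC$, where either $\cS$ is the class of split graphs
and $\cC=\Forb(C_4)$, or $\cS$ is the class of unipolar graphs and
$\cC=\Forb(C_5)$. Then $\EnumIso_\cD$ can be solved with polynomial delay and
space.
\end{theorem}

In both cases $\cC$ is dense and $|\cS_n|\ge|\cC_n|/3$ for large $n$. We need
to know that $\cC$ has few isomorphism types.

\begin{lemma}\label{lem:rigid}
For these two classes, $\cC_n$ has $(1+o(1))|\cC_n|/n!$ isomorphism types.
\end{lemma}
\begin{proof}
A graph of $\cS_{n-1}$ is divided into a clique and a rest. We stay in $\cS$ if
we add a vertex to the smaller side, with any neighbourhood in the larger side.
Hence, for large $n$,
\[ |\cC_n|\ge|\cS_n|\ge2^{(n-1)/2}|\cS_{n-1}|\ge2^{n/3}|\cC_{n-1}|. \]
Let $\pi$ be a permutation which moves $j\ge2$ vertices, and let
$x=\min(\lceil j/3\rceil,\lfloor n/20\rfloor)$. By taking alternate vertices on
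the cycles of $\pi$, we find a set $X$ of $x$ vertices with
$\pi(X)\cap X=\emptyset$. A graph $G$ fixed by $\pi$ is determined by $G-X$ and
by the pairs between $X$ and $X\cup\pi^{-1}(X)$, since $\pi$ maps any other
pair meeting $X$ to a pair avoiding $X$. So $\pi$ fixes at most
$2^{2x^2}|\cC_{n-x}|\le2^{-xn/5}|\cC_n|$ graphs of $\cC_n$. At most $n^j$
permutations move $j$ vertices, and $\sum_{j=2}^nn^j2^{-xn/5}=o(1)$. We
conclude by Burnside's lemma.
\qed\end{proof}

\begin{proof}[of Th.~\ref{thm:sandwich}]
A \emph{template} is a set $K\subseteq[n]$ with a partition of $[n]\setminus K$
into blocks, which must be singletons in the split case. In its cube, $K$ and
the blocks are cliques, distinct blocks are not adjacent, and the pairs with
exactly one end in $K$ are free. There are at most $(n+1)^n$ templates, and
their cubes cover $\cS_n$. Let $\cE$ be the set of graphs which lie in the cube
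of a template such that $K$ is the set of vertices of degree at least $n/2$.
This template is then unique. The set $\cE$ is closed under isomorphism and is
recognized in polynomial time.

Draw uniformly a couple made of a template and of a graph of its cube. The cube
has dimension $|K|(n-|K|)$ and there are $2^{o(n^2)}$ templates, so
$0.49n\le|K|\le0.51n$ with probability $1-o(1)$. Given $K$, the partition is
uniform. As an $m$-set has $m^{(1-o(1))m}$ partitions, all blocks have size
less than $n/10$ with probability $1-o(1)$. By the Chernoff bound, with
probability $1-o(1)$ the degrees are then above $0.7n$ in $K$ and below $0.4n$
outside $K$. Therefore $|\cE|\ge(1-o(1))|\cS_n|\ge|\cC_n|/4$. By
Lemma~\ref{lem:rare}, $\cE$ has at least $|\cC_n|/(5\,n!)$ generic types.

We list these types by applying Lemma~\ref{lem:fast} to the cube of each
template, with the condition on the degrees which defines $\cE$. The excess is
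at most $2^{3\beta n^2}$. We merge this with a reserve of split graphs by
Lemma~\ref{lem:inter}, and get delay $O(n^2)$.

For the other types, we run the procedures $B$ and $C$ of Th.~\ref{thm:main} on
$\cC$. We keep the graphs which are in $\cD$ and are not generic members of
$\cE$. By Lemma~\ref{lem:rigid}, this takes total time $n^{O(1)}|\cC_n|/n!$.
Lemma~\ref{lem:inter} thus applies again, with a polynomial $d$.
\qed\end{proof}

Split graphs are chordal, and chordal graphs are $C_4$-free. Unipolar graphs
are perfect~\cite{PS92}, and perfect graphs are $C_5$-free. Both classes are
recognized in polynomial time, see~\cite{CCLSV} for perfect graphs.

\begin{corollary}
The perfect graphs and the chordal graphs on $n$ vertices can be listed up to
isomorphism with polynomial delay and polynomial space.
\end{corollary}

\subsection{A limit to membership queries}

For classes closed under subgraphs, the algorithm of~\cite{RN} only needs to
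test whether a graph is in the class. Our algorithm uses the forbidden
subgraphs themselves. Some knowledge of this kind is necessary, even for dense
classes, and even if the smaller graphs are counted as outputs.

\begin{proposition}
There is a dense hereditary class $\cC$ with the following property. Consider a
deterministic algorithm which solves $\EnumIso$ for every hereditary class
given by a membership oracle. For infinitely many $n$, it makes at least
$2^{n/4}U_n/6$ queries on $\cC$, where $U_n$ is the number of isomorphism types
of $\cC$ with at most $n$ vertices.
\end{proposition}
\begin{proof}
Let $\cW_g$ be the class of graphs from which one can remove an independent set
so that no cycle of length at most $g$ remains. Let $a_g(n)$ be its number of
types on $n$ vertices, and $A_g(n)=\sum_{j\le n}a_g(j)$. When $g=\infty$ the
remaining graph is a forest, so $a_\infty(n)\le2^{n^2/4+O(n\log n)}$. For
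finite $g$, there are graphs of girth more than $g$ with $m$ vertices and
$m^{1+\Omega(1)}$ edges~\cite{Erdos}. Placing their subgraphs on one half of
the vertices shows that $a_g(n)\ge2^na_\infty(n)$ for large $n$. Moreover
$a_g(n)\ge2^{n/4}A_g(n-1)$ for infinitely many $n$. Otherwise we would have
$\log A_g(n)\le n^2/8+O(n)$, although $\cW_g$ contains all bipartite graphs.

We can thus define $n_0=3$, $g_i=n_{i-1}$ and $n_i>n_{i-1}$ such that
\[ a_{g_i}(n_i)\ge2^{n_i/4}
   \max\bigl(A_{g_i}(n_i-1),\ a_\infty(n_i),\ 2^{n_{i-1}^2}\bigr). \]
Let $\cC$ consist, for all $i\ge1$, of the graphs of $\cW_{g_i}$ with fewer
than $n_i$ vertices. It is hereditary and contains all bipartite graphs. Let
$n=n_i$ and $g=g_i$. A graph of $\cC$ with $n$ vertices is in $\cW_\infty$. A
smaller one is in $\cW_g$ or has fewer than $n_{i-1}$ vertices. Hence
$U_n\le3\cdot2^{-n/4}a_g(n)$.

At least $a_g(n)/2$ types on $n$ vertices are in $\cW_g$ but not in $\cC$. All
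their proper induced subgraphs are in $\cC$, so adding any one of them to $\cC$
gives a hereditary class with a different answer. The algorithm must therefore
query each of them.
\qed\end{proof}

\section{Further work}

\begin{itemize}
\item Our theorem does not cover the finitely defined classes of entropy $0$
with several forbidden graphs. Can the graphs of girth at least five, for
instance, be listed with polynomial delay in polynomial space?
\item Is there a proof of Prop.~\ref{prop:dec} with constants small enough to
be useful in practice?
\item Does the method extend to the models of a universal sentence over an
arbitrary relational signature?
\item Can the cubes be used to draw a uniform unlabelled $H$-free graph in
expected polynomial time?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AW} Akmal, S., Williams, R.: MAJORITY-3SAT (and related problems) in
polynomial time. In: FOCS (2021)

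\bibitem{Alek} Alekseev, V.E.: On the entropy values of hereditary classes of
graphs. Discrete Math. Appl. 3 (1993)

\bibitem{AFKS} Alon, N., Fischer, E., Krivelevich, M., Szegedy, M.: Efficient
testing of large graphs. Combinatorica 20 (2000)

\bibitem{BES} Babai, L., Erd\H{o}s, P., Selkow, S.M.: Random graph isomorphism.
SIAM J. Comput. 9 (1980)

\bibitem{BK} Babai, L., Ku\v{c}era, L.: Canonical labelling of graphs in linear
average time. In: FOCS (1979)

\bibitem{BMS} Balogh, J., Morris, R., Samotij, W.: Independent sets in
hypergraphs. J. Amer. Math. Soc. 28 (2015)

\bibitem{BT} Bollob\'as, B., Thomason, A.: Hereditary and monotone properties
of graphs. In: The Mathematics of Paul Erd\H{o}s II. Springer (1997)

\bibitem{BC} Booth, K.S., Colbourn, C.J.: Problems polynomially equivalent to
graph isomorphism. Technical report, University of Waterloo (1979)

\bibitem{CCLSV} Chudnovsky, M., Cornu\'ejols, G., Liu, X., Seymour, P.,
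Vu\v{s}kovi\'c, K.: Recognizing Berge graphs. Combinatorica 25 (2005)

\bibitem{Edmonds} Edmonds, J.: Paths, trees, and flowers. Canad. J. Math. 17
(1965)

\bibitem{Erdos} Erd\H{o}s, P.: Graph theory and probability. Canad. J. Math. 11
(1959)

\bibitem{FM} Fukuda, K., Matsui, T.: Finding all the perfect matchings in
bipartite graphs. Appl. Math. Lett. 7 (1994)

\bibitem{Gold92} Goldberg, L.A.: Efficient algorithms for listing unlabeled
graphs. J. Algorithms 13 (1992)

\bibitem{Gold93} Goldberg, L.A.: Efficient Algorithms for Listing Combinatorial
Structures. Cambridge University Press (1993)

\bibitem{JYP} Johnson, D.S., Yannakakis, M., Papadimitriou, C.H.: On generating
all maximal independent sets. Inform. Process. Lett. 27 (1988)

\bibitem{JPD} Jones, \'A.A., Protti, F., Del-Vecchio, R.R.: Cograph generation
with linear delay. Theoret. Comput. Sci. 713 (2018)

\bibitem{Little} Littlestone, N.: Learning quickly when irrelevant attributes
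abound: a new linear-threshold algorithm. Machine Learning 2 (1988)

\bibitem{MS} Mary, A., Strozecki, Y.: Efficient enumeration of solutions
produced by closure operations. In: STACS (2016)

\bibitem{McKay} McKay, B.D.: Isomorph-free exhaustive generation. J. Algorithms
26 (1998)

\bibitem{PS91} Pr\"omel, H.J., Steger, A.: Excluding induced subgraphs:
quadrilaterals. Random Structures Algorithms 2 (1991)

\bibitem{PS92} Pr\"omel, H.J., Steger, A.: Almost all Berge graphs are perfect.
Combin. Probab. Comput. 1 (1992)

\bibitem{RN} Ramon, J., Nijssen, S.: Polynomial-delay enumeration of monotonic
graph classes. J. Mach. Learn. Res. 10 (2009)

\bibitem{Read} Read, R.C.: Every one a winner. Ann. Discrete Math. 2 (1978)

\bibitem{RT} Read, R.C., Tarjan, R.E.: Bounds on backtrack algorithms for
listing cycles, paths, and spanning trees. Networks 5 (1975)

\bibitem{ST} Saxton, D., Thomason, A.: Hypergraph containers. Invent. Math. 201
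(2015)

\bibitem{Sz} Szemer\'edi, E.: Regular partitions of graphs. In: Probl\`emes
combinatoires et th\'eorie des graphes. CNRS (1978)

\bibitem{Trev} Trevisan, L.: A note on approximate counting for $k$-DNF. In:
APPROX-RANDOM (2004)

\bibitem{Tutte} Tutte, W.T.: A short proof of the factor theorem for finite
graphs. Canad. J. Math. 6 (1954)

\bibitem{Uno} Uno, T.: Two general methods to reduce delay and change of
enumeration algorithms. Technical report, National Institute of Informatics
(2003)

\bibitem{YSKU} Yamazaki, K., Saitoh, T., Kiyomi, M., Uehara, R.: Enumeration of
nonisomorphic interval graphs and nonisomorphic permutation graphs. Theoret.
Comput. Sci. 806 (2020)

\bibitem{Zamir} Zamir, O.: Algorithmic applications of hypergraph and partition
containers. In: STOC (2023)

\end{thebibliography}

\end{document}
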